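\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\Bbbk}
\newcommand{\MOn}{\overline{M}_{0,n}}
\newcommand{\git}{\mathbin{/\!\!/}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Degrees of equations for Chow and Hilbert quotients]{Saturation and degrees of equations for Chow and Hilbert quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
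Gibney and Maclagan described the Chow, Hilbert, and GIT quotients of a
projective variety by a torus using a single ideal, defined by a
saturation. We bound the degree of the elements of this ideal needed to
define all of its GIT quotients. For $\MOn$ we show that the unsaturated
Pl\"ucker relations already give $\MOn$, a GIT construction of it, and
all GIT quotients of $G(2,n)$, whereas the degree needed for all
linearizations is $2^{2^{\Theta(n)}}$. We also show that the cone of
boundary divisors is not a Mori dream region for $n\geq 8$.
\end{abstract}

\maketitle

\section{Introduction}

A torus $T^d$ acting on a projective variety $X\subset\mathbb P^m$ gives
rise to several quotients: the Chow quotient, the Hilbert quotient, and a
GIT quotient for each linearization. Gibney and Maclagan~\cite{GM} placed
these in one family. They construct an ideal $I$ in the Cox ring
$S=\K[y_1,\dots,y_r]$ of a toric variety $X_\Sigma$, and recover the
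quotients as $Z(I)\git_\alpha H$, where
$H=\operatorname{Hom}(\Cl(X_\Sigma),\K^\times)$ and $\alpha$ varies. The
ideal is obtained by homogenizing the equations of $X$ and then
saturating by $y_1\cdots y_r$. The first step is a formula. The second is
an algorithm, and \cite{GM} gives no bound on its output.

In this paper we bound the equations needed from the second step. For the
main example of \cite{GM}, the moduli space $\MOn$, we show that the step
can be omitted for the quotients of most interest, and that our bound has
the correct order for the family as a whole.

We now state the results. The field $\K$ is algebraically closed, of any
characteristic. The action is faithful, and $X\git_n^\star T^d$ is the
closure of $(X\cap T^m)/T^d$ in the normalization of the Chow or Hilbert
quotient of $\mathbb P^m$. We let $X_\Sigma$ be an open toric subvariety
of this normalization that contains $X\git_n^\star T^d$ and whose rays
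span the ambient vector space. As in \cite[Theorem 3.2]{GM}, $\mathsf A$ is the weight matrix of
the action, and $\mathsf V$ is the matrix of the homogenization
$x_i\mapsto\prod_j y_j^{\mathsf V_{ij}}$. Write $I_{\leq N}$ for the
ideal generated by the elements of $I$ of total degree at most $N$. Our
first theorem is an effective form of \cite[Theorem 1.1]{GM} for
varieties.

\begin{theorem}\label{t:general}
Let $X\subset\mathbb P^m$ be an integral $T^d$-invariant subscheme that
meets $T^m$, and let $q=\dim X-d$. Let $h$ bound the absolute values of
the entries of $\mathsf A$ and $\mathsf V$. Set $L=(m+1)\,(m+1)!\,h^m$
and $D=\deg(X)L^q$.
\begin{enumerate}
\item {\bf (Equations)} If $N\geq 2rhL\,D^{2^q}$, then $I_{\leq N}$ cuts
out the subscheme $X\git_n^\star T^d$ of $X_\Sigma$.
\item {\bf (GIT)} For the same $N$ and every $\alpha$ we have
$$Z(I_{\leq N})\git_\alpha H=Z(I)\git_\alpha H$$
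as schemes. For $N\geq 2rhL\,D$ this already holds as sets, and as
schemes at the smooth points of the right-hand side.
\end{enumerate}
\end{theorem}

Only the dimension $q$ of the quotient occurs in the top exponent. This
matters because $r$ can be exponentially larger than $q$.

Take now $X=G(2,n)$ with $n\geq5$, so that the Chow quotient is $\MOn$.
The toric variety is $X_\Delta$, where $\Delta$ is the space of
phylogenetic trees. Its Cox ring has a variable $x_A$ for each boundary
divisor $\delta_A$, and $\Cl(X_\Delta)=\Pic(\MOn)$. Let $x_{ij|kl}$ be
the product of the $x_A$ for which the partition $A\,|\,A^c$ separates
$\{i,j\}$ from $\{k,l\}$, and set
$$J_n=\langle x_{ij|kl}-x_{ik|jl}+x_{il|jk}: i<j<k<l\rangle,
\qquad I_n=\Big(J_n:\big(\textstyle\prod_A x_A\big)^\infty\Big).$$
By \cite[Theorem 1.2]{GM}, $I_n$ is the ideal of $\MOn$, and
$Z(I_n)\git_\alpha H=\MOn$ for $\alpha$ in the interior of
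$\mathcal G=\bigcap_{\sigma\in\Delta}\pos(\delta_A:A\notin\sigma)$. All
three parts of that theorem hold without the saturation, the second for a
smaller cone.

\begin{theorem}\label{t:plucker}
Let $n\geq5$.
\begin{enumerate}
\item {\bf (Equations)} The ideal $J_n$ cuts out $\MOn$ as a subscheme of
$X_\Delta$.
\item {\bf (GIT)} There is a nonempty open cone
$\mathcal G_0\subset\mathcal G$, given by \eqref{e:G0} below, such that
$Z(J_n)\git_\alpha H=\MOn$ for all rational $\alpha\in\mathcal G_0$.
\item {\bf (VGIT)} Every GIT quotient $G(2,n)\git_\beta T^{n-1}$ equals
$Z(J_n)\git_\alpha H$ for some $\alpha$.
\end{enumerate}
\end{theorem}

The cone $\mathcal G_0$ cannot be replaced by $\intt(\mathcal G)$: part
(2) can fail for $\kappa=K_{\MOn}+\sum_A\delta_A$
(Proposition~\ref{p:kappa}). One might still hope that adding relations
of moderate degree, the same in all characteristics, gives every quotient
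or even generates $I_n$. Our main theorem rules this out. Let $N(n)$ be
the least $N$ such that
$Z((I_n)_{\leq N})\git_\alpha H=Z(I_n)\git_\alpha H$ as schemes for all
$\alpha$.

\begin{theorem}\label{t:sharp}
There is a constant $c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item {\bf (Degrees)} In every characteristic,
$$2^{2^{cn}}\leq N(n)\leq n^{n^32^{n-3}}.$$
Thus $N(n)=2^{2^{\Theta(n)}}$, and every generating set of $I_n$ has an
element of degree at least $2^{2^{cn}}$.
\item {\bf (Characteristic)} For every prime $p\leq2^{cn}$, the ideal
$I_n$ in characteristic $p$ is not generated by the reductions of the
integer polynomials that lie in $I_n$ in characteristic zero.
\end{enumerate}
\end{theorem}

In particular the double exponential in Theorem~\ref{t:general} cannot be
avoided. The lower bound is attained on compactifications of $M_{0,n}$
(Remark~\ref{r:compact}). The upper bound concerns the GIT quotients; we
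do not prove it for the generators of $I_n$ itself.

The linearizations with nonempty quotient span the cone $E$ generated by
the boundary divisors. Gibney and Maclagan asked whether $S/I_n$ is the
full ring $\bigoplus_{\alpha\in E}H^0(\MOn,\alpha)$, and suggested that
the latter is finitely generated, that is, that $E$ is a Mori dream
region \cite[Question 7.4(3)]{GM}. Using Braun's recent theorem on
$\overline M_{0,7}$ \cite{Braun}, we obtain a negative answer to both.

\begin{theorem}\label{t:region}
For $n\geq8$ the cone $E$ is not a Mori dream region.
\end{theorem}

Generators of $I_n$ for $n\leq6$ are given in \cite{GM}. Relations in the
Cox ring of $\MOn$ were studied by Larsen~\cite{Larsen}, and determined
for $n=6$ by Bernal Guill\'en and Maclagan~\cite{BGM}. For particular
embeddings, equations of degree at most four are known for all $n$: see
\cite{KT,MR,GGL} for $\MOn$ and \cite{HMSV} for the quotients of
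$G(2,n)$. Part (1) of Theorem~\ref{t:plucker} is close to the description
of $\MOn$ by cross-ratios in \cite{GHP}, and its proof uses charts of the
type in \cite{DP}. Our upper bound rests on a regularity theorem of
Hoa~\cite{Hoa}, and our lower bound on the examples of Mayr and
Meyer~\cite{MM} and Bayer and Stillman~\cite{BS}. Prime ideals with
generators of doubly exponential degree were constructed by
Chistov~\cite{Chistov} and by McCullough and Peeva~\cite{MP}. From the
latter we take the idea of finding given syzygies among the equations of
an algebra of Rees type.

The key idea here is that extra marked points can impose linear
inequalities on exponents without disturbing relations. As a result, a
large class of algebras generated by monomials in differences $t_a-t_b$
appear in charts of the quotients $Z(I_n)\git_\alpha H$.

The paper is organized as follows. Section~\ref{s:tools} describes these
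charts, and Section~\ref{s:upper} proves Theorem~\ref{t:general}.
Theorems~\ref{t:plucker} and \ref{t:sharp} are proved in
Sections~\ref{s:plucker} and \ref{s:lower}. Section~\ref{s:region}
contains the proof of Theorem~\ref{t:region} and two questions.

\section{Toric tools}\label{s:tools}

In this section we translate statements about all GIT quotients of $Z(I)$
into statements about Laurent polynomials. Let $M$ be the character
lattice of $T^m/T^d$, and let $v_1,\dots,v_r\colon M\to\mathbb Z$ be
given by the rays of $\Sigma$. The ring $S$ is graded by
$\Cl(X_\Sigma)=\mathbb Z^r/M$, and ``homogeneous'' refers to this grading
when applied to elements or ideals of $S$. We identify $\K[M]$ with the
degree-zero part of $\K[y_1^{\pm1},\dots,y_r^{\pm1}]$ by
$\chi^u=\prod_jy_j^{v_j(u)}$. Set $Y=(X\cap T^m)/T^d$. By
\cite[Proposition 2.3 and Theorem 3.2]{GM},
$$I=I(Y)\,\K[y_1^{\pm1},\dots,y_r^{\pm1}]\cap S.$$

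\subsection{Charts of GIT quotients}\label{ss:charts}

For any subset $\sigma\subseteq\{1,\dots,r\}$ put
$$y^{\hat\sigma}=\prod_{j\notin\sigma}y_j,\qquad
M_\sigma=\{u\in M:v_j(u)\geq0\text{ for all }j\in\sigma\}.$$
The degree-zero part of $S[1/y^{\hat\sigma}]$ is $\K[M_\sigma]$. For a
homogeneous ideal $I'\subseteq S$, let $I'_\sigma\subseteq\K[M_\sigma]$
be the degree-zero part of $I'S[1/y^{\hat\sigma}]$. Thus
$I_\sigma=I(Y)\cap\K[M_\sigma]$.

The scheme $Z(I')\git_\alpha H=\Proj\bigoplus_{j\geq0}(S/I')_{j\alpha}$
is covered by the nonvanishing loci of the monomials of degree $j\alpha$
with $j>0$. If $\sigma$ indexes the variables absent from such a
monomial, this locus is $\Spec\K[M_\sigma]/I'_\sigma$. Every $\sigma$
occurs, namely for $\alpha=\deg y^{\hat\sigma}$. This proves the
following.

\begin{lemma}\label{l:charts}
Let $I'\subseteq I$ be homogeneous. Then
$Z(I')\git_\alpha H=Z(I)\git_\alpha H$ for all $\alpha$ if and only if
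$I'_\sigma=I_\sigma$ for all subsets $\sigma$.\qed
\end{lemma}

\subsection{Equations of bounded degree}

\begin{definition}
The \emph{width} of a nonzero Laurent polynomial is the total degree of
the polynomial obtained on dividing it by the greatest common divisor of
its monomials. For elements of $\K[M]$ we use the variables $y_j$.
\end{definition}

The width depends only on the set of exponent vectors. It does not
increase when this set is replaced by a subset, or by its image under a
coordinate projection.

\begin{lemma}\label{l:width}
The ideal $(I_{\leq N})_\sigma$ is spanned over $\K$ by the elements of
$I_\sigma$ of width at most $N$.
\end{lemma}

\begin{proof}
It is spanned by certain Laurent monomial multiples of homogeneous
elements of $I$ of total degree at most $N$, and these have width at most
$N$. Conversely, let $f\in I_\sigma$ have width at most $N$, and write
$f=y^c\tilde f$, where $y^c$ is the greatest common divisor of the
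monomials of $f$. Then $\tilde f\in I_{\leq N}$, and $c_j\geq0$ for
$j\in\sigma$. Hence $f\in(I_{\leq N})_\sigma$.
\end{proof}

\section{Degree bounds for Chow and Hilbert quotients}\label{s:upper}

In this section we prove Theorem~\ref{t:general}. We use two facts about
an integral projective variety $W$ of dimension at most $q$ and degree at
most $D$. Neither depends on the ambient dimension.
\begin{enumerate}
\item[(H)] The ideal of $W$ is generated in degrees at most $D^{2^q}$.
Indeed, Hoa's bound for reduced rings \cite[Theorem 1.5]{Hoa} shows that
its regularity is at most $(D(D+1)/2)^{2^{\dim W-1}}$ when $\dim W\geq1$.
\item[(M)] The forms of degree at most $D$ vanishing on $W$ cut it out as
a set, and as a scheme at its smooth points. One uses the cones over
general projections of $W$ to hypersurfaces, as in the proof of
\cite[Theorem 1]{Mumford}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:general}]
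We have $M=\ker\mathsf A\subset\mathbb Z^{m+1}$ and
$v_j(u)=\sum_i\mathsf V_{ij}u_i$. Every $u\in M$ has coordinate sum zero.
Fix a subset $\sigma$.

The intersection of the cone spanned by $M_\sigma$ with an orthant of
$\mathbb R^{m+1}$ is pointed, and is defined by integer equations and
inequalities with coefficients of absolute value at most $h$. By Cramer's
rule its rays contain nonzero integer vectors with entries of absolute
value at most $m!\,h^m$. By Carath\'eodory's theorem its monoid of
lattice points is generated by vectors with entries of absolute value at
most $b=(m+1)!\,h^m$. Taking all orthants, we get generators
$u_1,\dots,u_s$ of $M_\sigma$ with the same bound. Their $\ell^1$-norms
are at most $(m+1)b=L$.

Let $W\subseteq\mathbb P^s$ be the closure of the image of $X\cap T^m$
under $(1:x^{u_1}:\dots:x^{u_s})$. The map factors through $Y$, so
$\dim W\leq q$. After multiplication by $(x_0\cdots x_m)^b$ it is given
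by forms of degree $L$. A general linear space of codimension $\dim W$
meets the image in $\deg W$ points, so its preimage in $X\cap T^m$ has at
least $\deg W$ irreducible components. B\'ezout's inequality now gives
$\deg W\leq\deg(X)L^{\dim W}\leq D$.

The affine part of $W$ where the first coordinate is nonzero has
coordinate ring $\K[M_\sigma]/I_\sigma$. Substituting the $\chi^{u_i}$
into an equation of degree at most $e$ for this affine variety gives an
element of $I_\sigma$ whose exponents $u$ satisfy $|v_j(u)|\leq hLe$ for
all $j$. Its width is therefore at most $2rhLe$. By (H) and
Lemma~\ref{l:width}, $(I_{\leq N})_\sigma=I_\sigma$ for
$N\geq2rhLD^{2^q}$. Taking $\sigma\in\Sigma$ gives (1), and
Lemma~\ref{l:charts} gives the first claim of (2). The second claim
follows in the same way from (M).
\end{proof}

\begin{example}\label{e:upper}
For $G(2,n)$ and $X_\Delta$ both matrices have entries in $\{0,1\}$
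\cite[Definition 5.3]{GM}. Thus $h=1$, $m+1=\binom n2$, $q=n-3$,
$r<2^{n-1}$, and $\deg X\leq4^n$. It follows that $L\leq n^{n^2}$ and
$2rLD\leq8^nn^{n^2(n-2)}\leq n^{n^3}$. Hence
$N(n)\leq n^{n^32^{n-3}}$. As $\MOn$ is smooth, degree $n^{n^3}$ suffices
for all $\alpha\in\intt(\mathcal G)$.
\end{example}

\section{Equations for $\MOn$ without saturation}\label{s:plucker}

In this section we prove Theorem~\ref{t:plucker}, and then show that its
second part does not extend to $\kappa$.

\subsection{Coordinates}

Put the first marked point at infinity, and let $t_i$ be the coordinate
of the $i$th point for $i\in P=\{2,\dots,n\}$. We index the boundary
divisors by $\mathcal I=\{A\subsetneq P:|A|\geq2\}$; these sets are the
complements of those in \cite{GM}. For a vector $w$ indexed by the pairs
in $P$, and for $A\subseteq P$, set
$$v_A(w)=\sum_{\{i,j\}\subseteq A}w_{ij}.$$
In this notation \cite[Definition 5.1 and Proposition 6.4]{GM} say the
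following. The lattice $M$ consists of the integer vectors $w$ with
$v_P(w)=0$, and the rays of $\Delta$ are the $v_A$ for
$A\in\mathcal I$. The restriction of $\chi^w$ to $Y=M_{0,n}$ is
$\prod_{i<j}(t_i-t_j)^{w_{ij}}$. Say that two sets \emph{overlap} if they
meet and neither contains the other. The cones of $\Delta$ are the
\emph{nested} families $\sigma\subseteq\mathcal I$, those with no two
overlapping members.

A maximal nested family, together with $P$ and the singletons, is the set
of nodes of a binary tree. We write $A=A'\sqcup A''$ for the division of
a node into its two children.

\subsection{The Pl\"ucker relations suffice}

For distinct $i,j,k\in P$ the ideal $J_n$ contains a relation
\begin{equation}\label{e:triangle}
x_{ij|1k}\pm x_{ik|1j}\pm x_{jk|1i},\qquad\text{where}\quad
x_{ij|1k}=\prod_{i,j\in A,\ k\notin A}x_A.
\end{equation}

\begin{proposition}\label{p:nested}
Let $\sigma$ be nested, and let $S'=S[x_A^{-1}:A\notin\sigma]$. Then
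$J_nS'=I_nS'$.
\end{proposition}

\begin{proof}
We may assume that $\sigma$ is maximal. To each of the $n-2$ nodes $A$
with $|A|\geq2$ attach the pair $\{\min A',\min A''\}$. Let
$R\subset S'$ be generated by the variables of these $n-2$ pairs, the
$x_A$ with $|A|\geq3$, and the $x_A^{-1}$ with $|A|\geq3$ and
$A\notin\sigma$.

We claim that every $x_{\{i,j\}}$ is congruent modulo $J_nS'$ to an
element of $R$. Let $A$ be the smallest node containing $i$ and $j$, with
$i\in A'$ and $j\in A''$. We use induction first on $|A|$, and then on
how many of $i,j$ are not the minimum of their child. If both are minima
there is nothing to prove, so suppose $k=\min A'\neq i$. No member of
$\sigma$ contains $i$ and $j$ but not $k$. Thus $x_{ij|1k}$ is
$x_{\{i,j\}}$ times a unit of $R$. Then \eqref{e:triangle} expresses
$x_{\{i,j\}}$ as an $R$-linear combination of $x_{\{i,k\}}$ and
$x_{\{j,k\}}$, and the induction hypothesis applies to both.

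Hence there are surjections $R'\to S'/J_nS'\to S'/I_nS'$, where $R'$ is a
localization of $R$ at one element. The ring $R'$ is a domain of
dimension $|\mathcal I|-\binom{n-1}2+n-2$. This is also the dimension of
$S'/I_nS'$, which is $(n-3)+|\mathcal I|-\operatorname{rank}M$. So both
maps are isomorphisms.
\end{proof}

The class $\psi=\sum_{A\ni i,j}\delta_A$ does not depend on the pair
$\{i,j\}\subset P$. Together with the $\delta_A$ for $|A|\geq3$ it forms
a basis of $\Cl(X_\Delta)$. Write a class as
$$\alpha=a_P\psi-\sum_{A\in\mathcal I}a_A\delta_A,\qquad
\text{with }a_A=0\text{ whenever }|A|\leq2.$$
For rational $\alpha$, the expressions $\alpha=\sum c_A\delta_A$ with
rational coefficients are given by $c_A=v_A(w)-a_A$, where $w$ is
rational and $v_P(w)=a_P$. We define $\mathcal G_0$ by
\begin{equation}\label{e:G0}
a_A>n^2\sum_{B\subsetneq A}a_B\qquad
\text{for all }A\subseteq P\text{ with }|A|\geq3.
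\end{equation}
This cone is open and nonempty, and all $a_A$ are nonnegative on it.

\begin{proof}[Proof of Theorem~\ref{t:plucker}]
Part (1) follows from Proposition~\ref{p:nested}.

For (2), fix a rational $\alpha\in\mathcal G_0$. We first show that
$\alpha\in\mathcal G$. Given a maximal nested $\sigma$, set
$$w_{ij}=\frac{a_A-a_{A'}-a_{A''}}{|A'|\,|A''|}\qquad
(i\in A',\ j\in A'')$$
for each node $A$ with $|A|\geq 2$. Then $v_A(w)=a_A$ for all nodes, and
\eqref{e:G0} gives $w_{ij}\geq a_B\geq0$ for all $B\subsetneq A$. If
$B\in\mathcal I$ is not a node, it meets both children of the smallest
node containing it, so $v_B(w)\geq a_B$. Thus
$\alpha\in\pos(\delta_B:B\notin\sigma)$. Since $\mathcal G_0$ is open, it
lies in $\intt(\mathcal G)$.

Next take an $\alpha$-semistable point of $Z(J_n)$, and let $\sigma$
index its vanishing coordinates. We show that $\sigma$ is nested. By
semistability there is a $w$ with $v_A(w)\geq a_A$ for all
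$A\subseteq P$, and with equality for $A\in\sigma$. In particular
$w\geq0$. Suppose that the overlap graph on $\sigma$ has a connected
component $\mathcal C$ with at least two members, and let $A$ be their
union. Then $|A|\geq3$, and each member of $\mathcal C$ is a proper
subset of $A$.

For $i,j\in A$ write $i\sim j$ if some member of $\mathcal C$ contains
both. This relation is transitive. Indeed, suppose $i,j\in B$ and
$j,k\in B'$ for $B,B'\in\mathcal C$, where we may assume $k\notin B$ and
$i\notin B'$. Two terms of \eqref{e:triangle} vanish at our point, so the
third does too. Thus some $B''\in\sigma$ contains $i$ and $k$ but not
$j$. It overlaps $B$, so it lies in $\mathcal C$. As $\mathcal C$ is
connected, $A$ is a single equivalence class. Every pair in $A$ therefore
lies in a member of $\mathcal C$, and
$$a_A\leq v_A(w)\leq\sum_{B\in\mathcal C}v_B(w)
=\sum_{B\in\mathcal C}a_B,$$
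contrary to \eqref{e:G0}. So $\sigma$ is nested. By
Proposition~\ref{p:nested}, $Z(J_n)$ and $Z(I_n)$ have the same
semistable subscheme. Its quotient is $\MOn$ by
\cite[Theorem 7.1]{GM}.

For (3), choose $\alpha$ as in \cite[Theorem 4.6]{GM}, so that
$Z(I_n)\git_\alpha H=G(2,n)\git_\beta T^{n-1}$. The proof of that theorem
shows that homogenization, followed by multiplication by a Laurent
monomial, identifies the Pl\"ucker monomials of degree $j\beta$ with the
monomials of $S_{j\alpha}$, and the Pl\"ucker ideal in that degree with
$(I_n)_{j\alpha}$. Thus $(I_n)_{j\alpha}$ is spanned by polynomials that
are Laurent monomial multiples of the generators of $J_n$. The three
terms of a generator have no common factor, so these multiples lie in
$J_n$. Hence $(J_n)_{j\alpha}=(I_n)_{j\alpha}$ for all $j$.
\end{proof}

\subsection{The class $\kappa$}

Recall that $\kappa=\sum_i\psi_i-\sum_A\delta_A$, where the $\psi_i$ are
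the cotangent classes, and that $\psi_i+\psi_j$ is the sum of the
$\delta_A$ separating $i$ from $j$. Given rational weights $c_{ij}$ on
the pairs in $\{1,\dots,n\}$, put $c(A)=\sum_{i\in A,\,j\notin A}c_{ij}$.
If $c(\{i\})=1$ for all $i$, then
\begin{equation}\label{e:kappa}
\kappa=\sum_{A\in\mathcal I}(c(A)-1)\,\delta_A.
\end{equation}
Polytopes of effective boundary expressions such as these are studied in
\cite{CG}. The Fourier estimate below is a simple variant of the
stability theorem of Friedgut, Kalai, and Naor~\cite{FKN}.

\begin{proposition}\label{p:kappa}
The class $\kappa$ lies in $\intt(\mathcal G)$. If $n=2^\ell$ is
sufficiently large, then
$\dim Z(J_n)\git_\kappa H\geq\binom n2-n-30\ell>\dim\MOn$.
\end{proposition}

\begin{proof}
Fix a maximal cone $\sigma\in\Delta$, viewed as a trivalent tree. Let
$2c_{ij}$ be the probability that the leaves $i$ and $j$ are adjacent in
the cyclic order given by a uniformly random planar embedding. Then
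$c(A)\geq1$, with equality exactly when $A$ is always an interval, that
is, when $A$ is cut off by an edge. So \eqref{e:kappa} writes $\kappa$ as
a strictly positive combination of the $\delta_A$ with $A\notin\sigma$.
These classes span, since $\sigma$ is simplicial. This proves the first
claim.

Now label the marked points by $\mathbb F_2^\ell$ and put $k=30\ell$. For
large $\ell$ there are characters $\gamma_0=1,\gamma_1,\dots,\gamma_k$
such that:
\begin{enumerate}
\item[(i)] the products $\gamma_a\gamma_b$ with $a<b$ are distinct and
nontrivial;
\item[(ii)] for any distinct points $i,j,i',j'$ there is an $a$ with
$\gamma_a(i)=\gamma_a(j)\neq\gamma_a(i')=\gamma_a(j')$.
\end{enumerate}
Indeed, choose $\gamma_1,\dots,\gamma_k$ at random. Then (i) fails with
probability $O(k^4/n)$. Since $i+i'$ is not in the span of $i+j$ and
$i'+j'$, (ii) fails with probability at most $n^4(7/8)^k$. Both tend to
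zero.

For a real function $s$ on $\mathbb F_2^\ell$, let $s_a$ be the mean of
$s\gamma_a$, and let $\pi s=\sum_{a=0}^ks_a\gamma_a$. Using the mean
square norm, define
$$Q(s)=\|s-\pi s\|^2+\epsilon\sum_{a=1}^ks_a^2,\qquad
\epsilon=\frac{4(n-k-1)}{n^2-4k}<\frac4n.$$
Then $Q(s)=\epsilon$ if $s=\pm\gamma_a$ with $a\geq1$. The same holds if
$s$ is obtained from $\pm1$ by changing the sign at one point, as its
nontrivial Fourier coefficients are then $\pm2/n$. We claim that
$Q(s)>\epsilon$ for every other nonconstant $s$ with values $\pm1$.

Suppose $Q(s)\leq\epsilon$, and put $\rho=\|s-\pi s\|^2<4/n$. By (i), the
coefficient of $\gamma_a\gamma_b$ in $(\pi s)^2-s^2$ is $2s_as_b$ for
$a\neq b$. The Cauchy--Schwarz inequality then gives
$|s_as_b|\leq\sqrt\rho$. Choose $a$ with $s_a^2\geq(1-\rho)/(k+1)$. Then
$$1-s_a^2=\rho+\sum_{b\neq a}s_b^2=O(k^2/n),$$
so $s$ differs from $\pm\gamma_a$ at $t=O(k^2)$ points. The difference
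has squared norm $4t/n$ and Fourier coefficients of size at most $2t/n$.
Hence $\rho\geq(4t/n)(1-(k+1)t/n)$, which forces $t\leq1$ for large $n$.
If $t=1$ and $a\geq1$, then $\rho$ is the same as for $t=1$ and $a=0$,
while the second term of $Q$ is larger. So $Q(s)>\epsilon$ in that case,
and the claim follows.

Constants lie in the kernel of $Q$, so
$Q(s)=\frac\epsilon4\sum c_{ij}(s(i)-s(j))^2$ for some rational $c_{ij}$,
the sum being over pairs. We have shown that $c(\{i\})=1$, that the
coefficients in \eqref{e:kappa} are nonnegative, and that they vanish
exactly on the set $\sigma$ of the $k$ partitions defined by
$\gamma_1,\dots,\gamma_k$. Thus $\Spec\K[M_\sigma]/(J_n)_\sigma$ is a
chart of $Z(J_n)\git_\kappa H$. By (ii),
$J_n\subseteq\langle x_A:A\in\sigma\rangle$. So the chart contains the
torus with character lattice $\{w\in M:v_A(w)=0\text{ for }A\in\sigma\}$,
which has rank at least $\binom n2-n-k$.
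\end{proof}

\section{Equations of doubly exponential degree}\label{s:lower}

In this section we prove Theorem~\ref{t:sharp}, by showing that the
syzygies of any system of integer quadrics occur among the equations of a
chart.

\subsection{Producing charts from graphs}

Let $(V,\mathcal E)$ be a simple graph with at least one edge. For each
edge $e=\{a,b\}$ fix a linear form $\ell_e=\pm(t_a-t_b)$. Call a monoid
$$C\subseteq\Big\{u\in\mathbb Z^{\mathcal E}:\sum_eu_e=0\Big\}$$
\emph{admissible} if it is defined in this lattice by homogeneous linear
inequalities with coefficients in $\{0,1,-1\}$. Any number of
inequalities is allowed. Write $z^u$ for the monomials of $\K[C]$, and
let $\mathfrak p$ be the kernel of the map $\K[C]\to\K(t_a:a\in V)$
sending $z^u$ to $\ell^u=\prod_e\ell_e^{u_e}$. Let
$K=\K(\lambda_e,\mu_e:e\in\mathcal E)$ be a field of rational functions.

\begin{proposition}\label{p:graph}
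Let $C$ be admissible and $n\geq1+|V|+6|\mathcal E|$, and regard $V$ as a
subset of $P$. There are a set $\sigma\subseteq\mathcal I$ and a
homomorphism
$$\Phi\colon\K[M_\sigma]\to K[C],\qquad
\chi^w\mapsto\beta_w\,z^{w|_{\mathcal E}},$$
such that the $K$-span of $\Phi((I_n)_\sigma)$ is
$K\otimes_\K\mathfrak p$. Each $\beta_w$ is, up to sign, a Laurent
monomial in the $\lambda_e$, $1-\lambda_e$, $\mu_e$, and $1-\mu_e$.
Neither $\sigma$ nor the formula for $\beta_w$ depends on $\K$.
\end{proposition}

\begin{proof}
After adding isolated vertices we may assume that $P$ is the disjoint
union of $V$ and of two ordered triples $T_e,T'_e$ for each edge $e$. We
call $V$ and these triples \emph{blocks}. For $j=1,2,3$, let $B_{ej}$ be
the four-element set obtained from $T_e\cup T'_e$ by deleting the $j$th
element of each triple. Let $\sigma$ consist of the following sets.
\begin{enumerate}
\item[(a)] The blocks, and all pairs that meet two blocks.
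\item[(b)] The pairs in $V$ that are not edges, the sets $e\cup B_{e1}$
and $B_{e3}$ for $e\in\mathcal E$, and the set $\bigcup_eB_{e2}$.
\item[(c)] For each nontrivial defining inequality
$\sum_{e\in\mathcal E_+}u_e-\sum_{e\in\mathcal E_-}u_e\geq0$ of $C$, with
$\mathcal E_+\cap\mathcal E_-=\emptyset$, the set
$\bigcup_{e\in\mathcal E_+}B_{e2}\cup\bigcup_{e\in\mathcal E_-}B_{e1}$.
\end{enumerate}

We first compute $M_\sigma$. Let $w\in M_\sigma$. The sum of the $v_A(w)$
over the list (a) is $v_P(w)=0$, so each of them vanishes. Thus $w$ is
supported on pairs inside blocks, and has sum zero on each block. In
particular the numbers $s_{ej}=v_{B_{ej}}(w)$ satisfy
$s_{e1}+s_{e2}+s_{e3}=0$. The sum of the $v_A(w)$ over the list (b) is
then
$$v_V(w)+\sum_e(s_{e1}+s_{e2}+s_{e3})=0,$$
so each of these vanishes too. Hence $w$ is zero on the nonedges in $V$,
and
\begin{equation}\label{e:read}
(s_{e1},s_{e2},s_{e3})=(-w_e,\,w_e,\,0)\qquad
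\text{for all }e\in\mathcal E.
\end{equation}
By \eqref{e:read}, the inequalities from the list (c) say exactly that
$w|_{\mathcal E}\in C$. Conversely, every $w$ with all these properties
lies in $M_\sigma$. Since \eqref{e:read} can be solved using the three
pairs in $T_e$, the restriction map $M_\sigma\to C$ is surjective.

For $T_e=(a,b,c)$ put $\lambda_e=(t_a-t_c)/(t_a-t_b)$, and define $\mu_e$
from $T'_e$ in the same way. For $w\in M_\sigma$, the function $\chi^w$
on $M_{0,n}$ equals $\beta_w\ell^{w|_{\mathcal E}}$ with $\beta_w$ of the
stated form. This defines $\Phi$. The $\lambda_e$ and $\mu_e$ are
algebraically independent over $\K(t_a:a\in V)$, so
\begin{equation}\label{e:preimage}
(I_n)_\sigma=\Phi^{-1}(K\otimes_\K\mathfrak p).
\end{equation}

Let $R\subset K$ be the algebra generated by the $\beta_w$ with
$w|_{\mathcal E}=0$. It lies in the image of $\Phi$. Taking $w$ supported
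on $T_e\cup T'_e$, with opposite values on the two triples, we see that
$R$ contains $\rho=\lambda_e/\mu_e$ and
$\rho'=(1-\lambda_e)/(1-\mu_e)$. Since
\begin{equation}\label{e:ratio}
\mu_e=\frac{1-\rho'}{\rho-\rho'},\qquad\lambda_e=\rho\mu_e,
\end{equation}
the fraction field of $R$ is $K$. As $M_\sigma\to C$ is surjective, each
$f\in K[C]$ has a multiple $af$ in the image of $\Phi$, with
$0\neq a\in R$. If $f\in K\otimes\mathfrak p$, then
$af\in\Phi((I_n)_\sigma)$ by \eqref{e:preimage}.
\end{proof}

Ratios of differences in two configurations on a line are slopes of a
configuration in the plane, as in \cite{Martin}. Formula \eqref{e:ratio}
expresses the fact that the slopes of a triangle determine its shape.

\subsection{Producing syzygies}

Let $F_1,\dots,F_s\in\mathbb Z[\xi_1,\dots,\xi_t]$ be quadratic forms.
Let $l_i$ be the larger of $3$ and the sum of the absolute values of the
coefficients of $F_i$. The \emph{size} of the system is $t+\sum_il_i$.

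Consider one form $F=F_i$, and put $l=l_i$. We can write
$$F=\sum_{k\in\mathbb Z/l}(a_kb_k-c_kd_k),\qquad
a_k,b_k,c_k,d_k\in\{0,\xi_1,\dots,\xi_t\}.$$
Take new variables $\eta$, $\eta_k$, and $\zeta_k$ for
$k\in\mathbb Z/l$, and form the $5l$ polynomials
\begin{equation}\label{e:gadget}
\begin{gathered}
(\eta_k-a_k)(\zeta_k-b_k),\qquad(\eta_k-c_k)(\zeta_{k+1}-d_k),\\
(\eta_k-\eta)(\zeta_k-\zeta_{k+1}),\qquad\eta_k,\qquad\zeta_k.
\end{gathered}
\end{equation}
Do this for each $F_i$, with separate new variables, and let $G$ be the
set of all the resulting polynomials.

\begin{lemma}\label{l:gadget}
The module of relations $\sum_{g\in G}f_g\,g=0$ with $f_g\in\K[\xi]$ is
isomorphic to the module of syzygies $\sum_i\phi_iF_i=0$ over $\K[\xi]$.
Here $\phi_i$ is the coefficient of the polynomial
$(\eta_0-a_0)(\zeta_0-b_0)$ belonging to $F_i$.
\end{lemma}

\begin{proof}
Take a combination of the polynomials \eqref{e:gadget}, with coefficients
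$A_k,B_k,C_k,D_k,E_k\in\K[\xi]$ in the order listed. We determine when it
lies in $\K[\xi]$. The terms in $\eta\zeta_k$ cancel exactly when all
$C_k$ are equal, say to $-\phi$. The terms in $\eta_k\zeta_k$ and
$\eta_k\zeta_{k+1}$ then cancel exactly when $A_k=\phi$ and $B_k=-\phi$.
The terms in $\eta_k$ and $\zeta_k$ then cancel exactly when
$D_k=\phi(b_k-d_k)$ and $E_k=\phi(a_k-c_{k-1})$. What remains is
$\phi F$. The lemma follows, because different forms use different new
variables.
\end{proof}

We now build a graph. It has a vertex with coordinate $0$, and a vertex
for each $\xi_j$ and for each new variable. Its edges are given by the
forms $\xi_j$ and by the linear factors in \eqref{e:gadget}. We add two
isolated edges, whose forms we call $\tau$ and $\theta$. Then
$|V|\leq t+3\sum l_i+5$ and $|\mathcal E|\leq t+8\sum l_i+2$. So
$1+|V|+6|\mathcal E|$ is at most $60$ times the size of the system.

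Let $\mathcal F_1$ and $\mathcal F_2$ be the sets of edges that involve
an $\eta$-variable and a $\zeta$-variable respectively, and put
$\mathcal F=\mathcal F_1\sqcup\mathcal F_2$. Each $g\in G$ is the product
of the forms in a subset of $\mathcal F$ having at most one edge from
each $\mathcal F_i$. Let $\mathcal U$ be the collection of these subsets.
Define $C$ by $\sum_eu_e=0$ and the inequalities
\begin{gather*}
u_e\geq0\quad(e\neq\theta),\qquad
\sum_{e\in\mathcal F_i}u_e\leq u_\tau\quad(i=1,2),\\
\sum_{e\in U}u_e-\sum_{e\in\mathcal F\setminus U}u_e\leq(|U|-1)u_\tau
\qquad(U\subseteq\mathcal F,\ |U|\leq2,\ U\notin\mathcal U).
\end{gather*}
This monoid is admissible. The forms $\tau$ and $\theta$ are
algebraically independent of all the others, so $\mathfrak p$ is graded
by $(u_\tau,u_\theta)$.

Suppose $u_\tau=1$. The first line of inequalities says that the
exponents of the $\xi_j$ are nonnegative, and that $u|_{\mathcal F}$ is
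the indicator vector of a set with at most one edge from each
$\mathcal F_i$. The inequality indexed by $U$ says that this set is not
$U$. So the monomials of $C$ with $u_\tau=1$ correspond bijectively to
the functions
$$\xi^a\,g\,\tau\,\theta^{-|a|-\deg g-1}\qquad
(a\in\mathbb N^t,\ g\in G).$$
By Lemma~\ref{l:gadget} we conclude that
\begin{equation}\label{e:syz}
\mathfrak p_{(1,-j-3)}\cong
\Big\{(\phi_i)\in(\K[\xi]_j)^s:\sum_i\phi_iF_i=0\Big\}.
\end{equation}

\begin{proposition}\label{p:universal}
If $n$ is at least $60$ times the size of $F_1,\dots,F_s$, then the
syzygies of $F_1,\dots,F_s$ over $\K$ are generated by vectors whose
entries have degree at most $N(n)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:graph} to $C$. By Lemmas~\ref{l:charts} and
\ref{l:width}, $(I_n)_\sigma$ is spanned by elements of width at most
$N(n)$. For an edge $e$, the number $w_e$ is the exponent of the variable
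$x_e$ in $\chi^w$. So $\Phi$ acts on exponents by a coordinate
projection, and does not increase width. Thus $K\otimes\mathfrak p$ is
spanned over $K$ by elements of width at most $N(n)$ in the variables
$z_e$.

Expand their coefficients in a $\K$-basis of $K$, and take bigraded
components. This shows that each $\mathfrak p_{(1,-j-3)}$ is spanned by
elements of width at most $N(n)$. The relation on $G$ given by such an
element is a monomial in $\xi$ times a relation with coefficients of
degree at most $N(n)$. Now apply Lemma~\ref{l:gadget}.
\end{proof}

\subsection{The lower bounds}

We use the following result of Bayer and Stillman \cite{BS}, based on
\cite{MM}; see also \cite[Section 3]{BM}. There is a constant $b$ such
that, for every $k\geq1$ and over any field, there are at most $bk$
polynomials in at most $bk$ variables, each a monomial or a difference of
two monomials of degree at most $b$, whose syzygies are not generated by
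vectors with entries of degree less than $2^{2^k}$.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The upper bound in (1) is Example~\ref{e:upper}. For the lower bound we
convert the Bayer--Stillman polynomials into quadrics. Compute each
monomial occurring in them by fewer than $b$ multiplications. For each
multiplication introduce a variable $y$ and a polynomial $y-y'y''$, where
$y'$ and $y''$ are the earlier variables being multiplied. Rewrite the
original polynomials as linear ones in the enlarged set of variables.
Finally, homogenize all these polynomials to degree two using one more
variable. We obtain a system of integer quadratic forms of size $O(k)$.

Set the homogenizing variable to $1$, and replace each $y$ by its
monomial. This maps the syzygies of the new system onto those of the old
one. Indeed, any syzygy can be homogenized, and the polynomials
$y-y'y''$ generate the kernel of the substitution. Degrees are multiplied
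by at most $b$. By Proposition~\ref{p:universal} there is therefore a
constant $b'$ with $N(n)\geq2^{2^k}/b$ for all $n\geq b'k$. This proves
(1).

For (2), use the binary expansion of $p$ to write $p_0=1$,
$p_{i+1}=2p_i+\epsilon_i$, and $p_k=p$, where $\epsilon_i\in\{0,1\}$ and
$k\leq\log_2p$. The quadratic forms
$$\xi_0(\xi_{i+1}-2\xi_i-\epsilon_i\xi_0)\quad(0\leq i<k),\qquad
\xi_0\xi_k$$
have size $O(\log p)$. They are linearly independent in characteristic
zero and dependent in characteristic $p$. If $c$ is small enough and
$p\leq2^{cn}$, then Proposition~\ref{p:graph} applies to the associated
monoid. By \eqref{e:syz}, $\mathfrak p_{(1,-3)}$ is zero in
characteristic zero and nonzero in characteristic $p$.

Let $I'$ be the ideal in characteristic $p$ generated by the reductions
in the statement. Then $I'_\sigma$ is spanned by reductions of elements
$f\in\mathbb Z[M_\sigma]$ that vanish on $M_{0,n}$ in characteristic
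zero. For such an $f$, the component of $\Phi(f)$ of bidegree $(1,-3)$ is
zero. The formula for $\Phi$ commutes with reduction modulo $p$, so the
same holds for all elements of $I'_\sigma$. But in characteristic $p$ the
set $\Phi((I_n)_\sigma)$ spans $K\otimes\mathfrak p$, which is nonzero in
this bidegree. Hence $I'\neq I_n$.
\end{proof}

\begin{remark}\label{r:compact}
At the cost of one more marked point, the lower bound is attained on a
compactification. Add an index $*=n+1$ to $P$, keep the set $\sigma$ of
Proposition~\ref{p:graph}, and let $M'_\sigma$ be the new monoid. Summing
over the list (a) gives $v_P\geq0$ on $M'_\sigma$. Letting
$t_*\to\infty$ sends $\chi^w$ to $0$ if $v_P(w)>0$, and to $\chi^{w|_P}$
if $v_P(w)=0$. This maps $(I_{n+1})_\sigma$ onto $(I_n)_\sigma$ without
increasing width, so the new chart needs equations of at least the same
degree. Moreover some $w\in M'_\sigma$ equals $1$ on every pair in $P$,
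and so has $v_A(w)>0$ for all $A\in\sigma$. Inverting $\chi^w$ shows that
$M_{0,n+1}$ is a dense open subset of the new chart.
\end{remark}

\section{VGIT and the cone of boundary divisors}\label{s:region}

In this section we prove Theorem~\ref{t:region}, again by adding a marked
point. Following \cite{HK}, $\MOn$ is a Mori dream space when its Cox
ring is finitely generated. As in \cite{GM}, $E$ is a Mori dream region
when the part of the Cox ring with degrees in $E$ is finitely generated.

\begin{proposition}\label{p:region}
If the boundary cone of $\overline M_{0,n+1}$ is a Mori dream region,
then $\MOn$ is a Mori dream space.
\end{proposition}

\begin{proof}
Let $\ord_A$ be the order of vanishing along $\delta_A$. For a function
of the $t_i$, it is the order along the linear space where the $t_i$ with
$i\in A$ coincide. Let $R_n$ be the span of the elements $fx^a$ with
$f\in\mathcal O(M_{0,n})$, $a\in\mathbb Z^{\mathcal I}$, and
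$\ord_Af\geq-a_A$ for all $A$. Since
$\mathbb Z^{\mathcal I}\cong M\oplus\Pic(\MOn)$, this is a Laurent
polynomial ring over the Cox ring. The hypothesis therefore says that the
subring $R_{n+1}^E\subset R_{n+1}$ with classes in $E$ is finitely
generated.

Denote the new index by $*$, and keep $P$ and $\mathcal I$ for $\MOn$.
Consider the boundary divisors of $\overline M_{0,n+1}$ indexed by
$$\sigma=\mathcal I\cup\{\{j,*\}:j\in P,\ j\neq2\}.$$
Let $w$ have sum zero and equal $1$ on every pair except $\{2,*\}$. No
member of $\sigma$ contains that pair, so $v_A(w)>0$ for all
$A\in\sigma$. Adding a multiple of the principal divisor
$\sum v_A(w)\delta_A$, we can represent any class with nonnegative
coefficients on $\sigma$. So any element of $R_{n+1}$, multiplied by a
large power of $x^{\hat\sigma}=\prod_{A\notin\sigma}x_A$, lies in
$R^E_{n+1}$. Hence
$R_{n+1}[1/x^{\hat\sigma}]=R^E_{n+1}[1/x^{\hat\sigma}]$ is finitely
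generated. This ring is spanned by the $fx^a$ satisfying
$\ord_Af\geq-a_A$ for $A\in\sigma$ only.

Let $R'$ be its subring where $a$ is supported on $\mathcal I$. It is the
degree-zero part for a grading by a lattice, so it is finitely generated.
If $fx^a\in R'$, then $f$ has no pole along $t_*=t_j$ for $j\neq2$.
Therefore
$$f\in\mathcal O(M_{0,n})[s^{\pm1}],\qquad s=\frac{t_*-t_2}{t_3-t_2}.$$
For $\lambda\in\K^\times$, the substitution
$t_*\mapsto t_2+\lambda(t_*-t_2)$ multiplies $s$ by $\lambda$. It
preserves the linear spaces defining $\ord_A$ for $A\in\mathcal I$, and
so it preserves $R'$. Thus $R'$ is graded by the exponent of $s$. Its
degree-zero part is $R_n$, which is therefore finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:region}]
By \cite[Theorem 1]{Braun}, $\MOn$ is not a Mori dream space for
$n\geq7$, in any characteristic. Apply Proposition~\ref{p:region}.
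\end{proof}

In characteristic zero, the earlier results of \cite{CT,GK,HKL} give the
theorem for $n\geq11$ in the same way. For $n\leq6$ the whole Cox ring is
finitely generated \cite{Castravet}, so $E$ is a Mori dream region. Our
arguments leave two questions open.

\begin{question}
\begin{enumerate}
\item Is the ideal $I_n$ itself generated in degree $2^{2^{O(n)}}$? By
Theorem~\ref{t:sharp} this would be optimal.
\item Is $E$ a Mori dream region for $n=7$?
\end{enumerate}
\end{question}

\end{document}
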